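\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathrm E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Berry--Esseen bounds for nonlinear Hawkes processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the Kolmogorov and Wasserstein distances between the first chaos (or innovation) of a point process with Lipschitz stochastic intensity and the normal law by the classical Lyapunov ratio. For nonlinear Hawkes processes only the Br\'emaud--Massouli\'e stability condition is needed. For the number of points in $(0,T]$ we obtain the optimal rate $T^{-1/2}$ when the kernel has a moment of order $1/2$, and the best possible rate under each moment of lower order. Under stability alone, the number of points may approach normality arbitrarily slowly.
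\end{abstract}

\section{Introduction}

The Malliavin--Stein method of \cite{NP,PSTU} was brought to point processes with stochastic intensity by Torrisi \cite{T}. His main application concerns the nonlinear Hawkes process $N$ with intensity
\begin{equation}\label{hawkes}
\lambda(t)=\phi\Big(\int_{(-\infty,t)}h(t-s)N(\mathrm ds)\Big),
\end{equation}
where $\phi$ is $\alpha$-Lipschitz and the stability condition $\rho:=\alpha\|h\|_1<1$ of \cite{BM} holds. For $\phi$ nondecreasing and $h$ nonnegative and locally bounded, Theorem 4.1 of \cite{T} bounds the Wasserstein distance between the first chaos
\[
\delta(u):=\int u(t)\,(N(\mathrm dt)-\lambda(t)\dd t)
\]
and a standard normal variable $Z$. When $\delta(u)$ has unit variance that bound is at least $\rho$, so it yields a central limit theorem only as $\rho\to0$.

Wasserstein bounds of order $T^{-1/2}$ for $\delta(\ind_{(0,T]})/\sqrt T$ were later proved in \cite{HHKR,KPR} for linear processes, and by Coutin, Massat and R\'eveillac \cite{CMR} for nonlinear ones under further assumptions on the parameters. See \cite{M1} for a functional version and \cite{M2} for the integrated intensity of a linear process. For the number of points, Kolmogorov bounds in the linear case follow from the cluster structure \cite{KT}. In the nonlinear case the central limit theorem is due to Zhu \cite{Z}. Cheng and Wang \cite{CW} recently proved it under stability alone, without a rate, and showed that the limit is nondegenerate if $\inf\phi>0$.

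This paper has three main results. They concern both the Wasserstein distance $d_W$ and the Kolmogorov distance $d_K$. First, assuming only $\rho<1$ and $\phi(0)>0$, we prove that, with $\sigma^2=\Var\delta(u)$,
\[
d_K(\delta(u)/\sigma,Z)+d_W(\delta(u)/\sigma,Z)\le C(\rho)\,\frac{\phi(0)\|u\|_3^3}{\sigma^3};
\]
see Theorems \ref{th:chaos} and \ref{th:Hchaos}. Up to the constant, this is the optimal bound for a Poisson process. The kernel may change sign, be unbounded and have no moments, and $\phi$ may vanish and need not be monotone. Second, under the same assumptions, $N((0,T])$ has variance of order $T$, and its standardized law is within
\[
\frac{C}{\sqrt T}\Big(1+\int_0^\infty|h(t)|\sqrt{t\wedge T}\dd t\Big)
\]
of the normal law; see Theorems \ref{th:count} and \ref{th:Hcount}. Third, the integral in this bound cannot be removed: the exponent $1/2$ is the exact moment threshold for the rate $T^{-1/2}$; see Theorem \ref{th:sharp}.

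The closest general result is Jirak's Berry--Esseen theorem \cite{J}, which assumes that the $L^3$ physical dependence coefficients are summable against $t^{1/2}$. For integer-valued variables these coefficients are at least the cube roots of the $L^1$ coefficients. If the latter have the order $t^{-1-\gamma}$ of a power-law kernel, that assumption requires $\gamma>7/2$. We need $\gamma>1/2$ for the number of points and $\gamma>0$ for the first chaos. The lower bounds in \cite{J}, like ours, use nonlinear functions of long moving sums, but the processes there are built from Gaussian walks.

Our proofs express the effect of an added point through a renewal equation, and solve it in a norm which controls all processes obtained by inserting finitely many points. Resolvent estimates for this effect go back to \cite{BM,T}, and a martingale approach to the number of points is used for moderate deviations in \cite{WZ}. To reach the Kolmogorov distance we combine the concentration inequality approach of Chen and Shao \cite{CS} with a self-bounding argument in the spirit of Bolthausen \cite{B}.

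Section \ref{s:prel} sets up these tools. Sections \ref{s:chaos} and \ref{s:count} treat the first chaos and linear statistics of general point processes with Lipschitz intensity. Section \ref{s:hawkes} applies the results to Hawkes processes, and Section \ref{s:sharp} contains the counterexample.

\section{Preliminaries on point processes}\label{s:prel}

In this section and the next, $c$ and $C$ denote positive constants which depend only on $\rho$ and may change from line to line.

\subsection{Point processes with Lipschitz intensity}

Let $I=(t_0,t_1]$ be a bounded interval and let $\mathcal N$ be the set of finite counting measures on $I$. Functions on $I$ are extended by zero, and $\ep_s$ is the Dirac mass at $s$. Fix a Borel function $k\ge0$ which vanishes on $(-\infty,0]$ and has $\rho:=\|k\|_1<1$. Let $b\ge0$ be integrable on $I$. A measurable map $\lambda:I\times\mathcal N\to[0,\infty)$ is an \emph{intensity of class $(b,k)$} if $\lambda(t,\omega)$ depends only on the restriction of $\omega$ to $(t_0,t)$ and
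\begin{equation}\label{class}
\lambda(t,0)\le b(t),\qquad|\lambda(t,\omega+\ep_s)-\lambda(t,\omega)|\le k(t-s).
\end{equation}
The point process $N$ on $I$ with stochastic intensity $\lambda(t)=\lambda(t,N)$ is obtained by embedding in a bivariate Poisson process \cite{BM}. We write $(\F_t)$ for its natural filtration. Since
\begin{equation}\label{dom}
\lambda(t,\omega)\le b(t)+\int k(t-s)\,\omega(\mathrm ds),
\end{equation}
$N$ is dominated by a linear Hawkes process, that is, by a Poisson number of subcritical Poisson Galton--Watson trees \cite{HO}. Hence $N(I)$ has all moments. If $n$ points are inserted at fixed times, they add $n$ trees, and the $q$th moment is $O((1+n)^q)$.

For a measure or a density $\Gamma$ on $[0,\infty)$, put
\[
\Gamma*a(t):=\int a(t-r)\,\Gamma(\mathrm dr),\qquad\Gamma\star a(t):=\int a(t+r)\,\Gamma(\mathrm dr).
\]
On every $L^p(\R)$, both operators have norm at most the mass of $\Gamma$. We set
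\[
\theta:=\frac2{1+\rho},\qquad\psi:=\sum_{n\ge1}k^{*n},\qquad\Psi:=\ep_0+\sum_{n\ge1}\theta^nk^{*n}.
\]
Then $\theta>1$, $\theta\rho<1$, $\Psi$ has mass at most $C$, and $\|\psi\|_1=\rho/(1-\rho)$. If $b$ is a constant $\nu$, then \eqref{dom} gives $\E\lambda(t)\le\nu/(1-\rho)$.

\subsection{The difference operator and a Clark--Ocone type formula}

Fix a bounded Borel function $u$ on $I$. A \emph{path} is a pair $\xi=(\omega,x)$, where $\omega\in\mathcal N$ and $x$ is a c\`adl\`ag function on $[t_0,t_1]$. A \emph{functional} is a measurable function of the path. Under $\E$, the path is $(N,x)$ with $x(t_0)=0$ and
\[
\mathrm dx(r)=u(r)\,(N(\mathrm dr)-\lambda(r,N)\dd r).
\]
Thus the functional $\delta:=x(t_1)$ equals $\delta(u)$. Let $P_tH(\xi)$ be the expectation of $H$ along the path which agrees with $\xi$ on $[t_0,t]$ and then follows these dynamics. It is a version of $\E[H\mid\F_t]$ defined at every path. Set
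\[
S_sH(\omega,x):=H(\omega+\ep_s,\,x+u(s)\ind_{[s,t_1]}),\qquad D_sH:=S_sH-H,\qquad\nabla_tH:=D_tP_tH.
\]
We use two types of functionals $G$. Here $C_b^\infty$ is the space of smooth functions which are bounded together with all their derivatives.
\begin{itemize}
\item[(A)] $G$ depends only on $\omega$ and grows at most polynomially in $\omega(I)$. We put $\partial G:=0$.
\item[(B)] $G=f(\delta)$ with $f\in C_b^\infty$. We put $\partial G:=f'(\delta)$.
\end{itemize}
In both cases we write $Y_tG:=\nabla_tG-u(t)P_t\partial G$.

\begin{lemma}\label{le:duh}
Let $G$ be of type (A) or (B). Let $\xi'=(N',x')$ agree with a fixed path $\xi$ on $[t_0,t]$. Suppose that after time $t$ the process $N'$ has stochastic intensity $\lambda'(r)$ and $\mathrm dx'=u(r)(N'(\mathrm dr)-\lambda'(r)\dd r)$, and that $N'(I)$ has all moments. Then
\[
G(\xi')=P_tG(\xi)+\int_t^{t_1}(\lambda'(r)-\lambda(r,N'))\,Y_rG(\xi')\dd r+\int_{(t,t_1]}\nabla_rG(\xi'_{r-})\,(N'(\mathrm dr)-\lambda'(r)\dd r),
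\]
where $\xi'_{r-}$ is the path stopped just before $r$. The last term is the final value of a square integrable martingale.
\end{lemma}

\begin{proof}
We may write $P_rG(\omega,x)=\Phi(r,\omega|_{(t_0,r]},x(r))$. The function $\Phi$ is smooth in its last variable $z$, with bounded derivatives, and $\partial_z\Phi=P_r\partial G$. Fix $\omega$ and consider times $r$ after its last point. Conditioning on the first new point shows that, along any curve with $\dot z=-u\lambda(\cdot,\omega)$, the map $r\mapsto\Phi(r,\omega,z(r))$ is absolutely continuous with derivative $-\lambda\nabla_rG$. This is the backward Kolmogorov equation. By the chain rule, between the points of $N'$ the derivative of $r\mapsto P_rG(\xi')$ is
\[
-\lambda\nabla_rG+u(\lambda-\lambda')P_r\partial G=(\lambda'-\lambda)Y_rG-\lambda'\nabla_rG.
\]
At a point $r$ of $N'$ the jump is $\nabla_rG(\xi'_{r-})$. Adding these contributions gives the formula. Square integrability holds because $\nabla_rG$ has polynomial growth, uniformly in $r$.
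\end{proof}

The case $\lambda'=\lambda$ is a Clark--Ocone formula. For $G,G'$ of either type and bounded $v$, it gives
\begin{equation}\label{cov}
\Cov(G,G')=\int\E[\lambda(t)\nabla_tG\,\nabla_tG']\dd t,\qquad\E[\delta(v)G]=\int v(t)\E[\lambda(t)\nabla_tG]\dd t.
\end{equation}
Next let $s\le t$. Run the original dynamics from $\xi$ at time $t$, and let $\xi'$ be the resulting path with a point added at $s$ as in the definition of $S_s$. Then $\lambda'(r)-\lambda(r,N')=-D_s\lambda(r,N)$. Taking expectations in Lemma \ref{le:duh}, we get
\begin{equation}\label{comm}
D_sP_tG=P_tD_sG+\int_t^{t_1}P_t\big[D_s\lambda(r)\,S_sY_rG\big]\dd r,\qquad s\le t.
\end{equation}
For $s>t$ we have $D_sP_tG=0$. The case $s=t$ of \eqref{comm} is a renewal equation:
\begin{equation}\label{renew}
Y_tG=P_t[D_tG-u(t)\partial G]+(\A\,YG)_t,\qquad(\A H)_t:=\int_t^{t_1}P_t\big[D_t\lambda(r)\,S_tH_r\big]\dd r.
\end{equation}

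\subsection{Perturbations by inserted points}

An \emph{$n$-perturbation} $\pi$, $n\ge0$, consists of a real number $z$, times $s_1,\dots,s_n\in I$ and Borel sets $B_1,\dots,B_n\subset I$. The set $B_i$ lists the times at which the dynamics feels the point $s_i$. Precisely, let
\[
\lambda^\pi(t,\omega):=\lambda\Big(t,\omega+\sum_i\ind_{B_i}(t)\ep_{s_i}\Big),\qquad b^\pi:=b+\sum_ik(\cdot-s_i).
\]
Then $\lambda^\pi$ is of class $(b^\pi,k)$. A tilde marks objects built from $\lambda^\pi$ instead of $\lambda$. In particular, under $\tilde\E$ the path $x$ is compensated by $\lambda^\pi$. Put $H^\pi(\omega,x):=S_{s_1}\cdots S_{s_n}H(\omega,z+x)$ and define
\[
\|H\|_*:=\sup_{n\ge0}\ \theta^{-n}\sup_{n\text{-perturbations }\pi}\tilde\E|H^\pi|,\qquad\|H\|_{**}:=\|H^2\|_*^{1/2}.
\]

\begin{lemma}\label{le:norm}
\begin{itemize}
\item[(i)] For both norms, $\|S_sH\|\le\theta\|H\|$ and $\|P_tH\|\le\|H\|$.
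\item[(ii)] If $\pi$ is an $m$-perturbation, the norm $\|H^\pi\|_*$ computed from $\lambda^\pi$ is at most $\theta^m\|H\|_*$.
\item[(iii)] For almost every $t$ and all $H$, we have $\E[\lambda(t)|H|]\le\Psi*b(t)\,\|H\|_*$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $S_s$, add to $\pi$ the time $s$ with the empty set. For $P_t$, use Jensen's inequality, discard the times $s_i>t$, and replace each remaining $B_i$ by $B_i\cup(t,t_1]$. The new perturbed path has the same law as the old one up to time $t$, and afterwards follows the dynamics defining $P_t$.

(ii) An $n$-perturbation of $\lambda^\pi$, combined with $\pi$, is an $(m+n)$-perturbation of $\lambda$.

(iii) By monotone convergence we may take $H$ bounded. Use \eqref{dom}, condition on the past at each point of $N$, and compensate. This gives
\[
\E[\lambda(t)|H|]\le b(t)\|H\|_*+\int k(t-s)\,\E[\lambda(s)\,S_sP_s|H|]\dd s.
\]
Iterate, using (i). After $n$ steps the remainder is at most $\|H\|_\infty\,k^{*n}*\E\lambda(t)$. It tends to zero outside a null set independent of $H$, because $\psi*\E\lambda$ is integrable.
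\end{proof}

\begin{lemma}\label{le:ren}
Let $H_t=H^0_t+(\A H)_t$ for $t\in I$, where $H_t$ is jointly measurable and grows at most polynomially in $\omega(I)$, uniformly in $t$ and $x$. Let $a\ge0$ be a Borel function.
\begin{itemize}
\item[(i)] If $\|H_t^0\|\le a(t)$ for all $t$, in either of the two norms, then $\|H_t\|\le\Psi\star a(t)$ in that norm.
\item[(ii)] If $|H^0_t|\le a(t)$ for all $t$, then $|H_t-H^0_t|\le\psi\star a(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
The $n$th iterate of $\A$ inserts $n$ points. So, at each path, $(\A^nH)_t=O(\rho^n(1+n)^q)$ for some $q$, and $H=\sum_{n\ge0}\A^nH^0$. By \eqref{class} and Lemma \ref{le:norm}(i), the term with index $n\ge1$ is bounded by $\theta^nk^{*n}\star a$ in case (i), and by $k^{*n}\star a$ in case (ii).
\end{proof}

For $G$ of type (A) we have $Y_tG=\nabla_tG$. Hence \eqref{renew} and Lemma \ref{le:ren} give
\begin{equation}\label{lip}
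|D_tG|\le a(t)\ \text{ for all }t\quad\Longrightarrow\quad|\nabla_tG-P_tD_tG|\le\psi\star a(t)\ \text{ for all }t.
\end{equation}
Together with \eqref{comm} they also give, for $\|\cdot\|_*$ and for the supremum norm,
\begin{equation}\label{DP}
\sup_{s,t}\|D_sP_tG\|\le C\sup_s\|D_sG\|.
\end{equation}

\begin{lemma}\label{le:comp}
Let $H$ be of type (A) and $d:=\sup_s\|D_sH\|_*$. For every $n$-perturbation,
\[
|\tilde\E H^\pi-\E H|\le C\theta^nd.
\]
Moreover, $\|H\|_*\le\E|H|+Cd$ and $\|H\|_{**}\le C\big((\E H^2)^{1/2}+\sup_s\|D_sH\|_\infty\big)$.
\end{lemma}

\begin{proof}
Let $n=1$. The perturbed configuration has the law of $N$ before $s_1$. Afterwards its intensity differs from the value of $\lambda$ at that configuration by at most $k(\cdot-s_1)$. Lemma \ref{le:duh}, applied from time $s_1$, and \eqref{DP} yield
\[
|\tilde\E H^\pi-\E H|\le\|\nabla_{s_1}H\|_*+\theta\rho\sup_r\|\nabla_rH\|_*\le Cd.
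\]
For general $n$, insert the points one at a time. At step $i$, apply the case $n=1$ to the intensity already perturbed by $i-1$ points. By Lemma \ref{le:norm}(ii) this step costs at most $C\theta^{i-1}d$, and the costs add up to at most $C\theta^nd$.

The second claim is the first one applied to $|H|$. For the third, apply the second to $H^2$ and then to $H$, using $|D_s(H^2)|\le2|H||D_sH|+|D_sH|^2$.
\end{proof}

\subsection{Stein's method}

We write $d_K(F,Z)=\sup_z|P(F\le z)-P(Z\le z)|$, and $d_W(F,Z)$ for the supremum of $|\E f(F)-\E f(Z)|$ over $1$-Lipschitz functions $f$. Both are lower semicontinuous under convergence in law of $F$. For a functional $F$ with finite variance $\sigma^2$, a function $f\in C_b^\infty$ and $w>0$, put
\begin{gather*}
\Delta(f):=\big|\E[(F-\E F)f(F)]-\sigma^2\E f'(F)\big|,\\
K_f:=\sup_y\|f''(F+y)\|_*,\qquad Q_w:=\sup_y\|\ind_{[y,y+w]}(F)\|_*\le1.
\end{gather*}
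If $\sigma>0$, let $\hat F:=(F-\E F)/\sigma$.

\begin{lemma}\label{le:stein}
With suprema taken over $f\in C_b^\infty$ such that $\|f'\|_\infty\le1$,
\[
d_W(\hat F,Z)\le\sup_{\|f''\|_\infty\le2/\sigma}\frac{\Delta(f)}{\sigma^2},\qquad d_K(\hat F,Z)\le\frac{2w}\sigma+\sup_{K_f\le6Q_w/w}\frac{\Delta(f)}{\sigma^2}.
\]
\end{lemma}

\begin{proof}
By scaling, assume $F=\hat F$. The solution $f$ of Stein's equation for a $1$-Lipschitz test function is bounded, with $\|f'\|_\infty\le1$ and $\|f''\|_\infty\le2$ \cite[Lemma 2.4]{CGS}. Mollifying it gives the first bound.

Let $f_z$ be the bounded solution of $f_z'(x)-xf_z(x)=\ind_{x\le z}-P(Z\le z)$. By \cite[Lemma 2.3]{CGS}, the functions $f_z$, $f_z'$ and $xf_z(x)$ are bounded by $1$ in absolute value, and the last is increasing. So $f_z'$ has total variation at most $3$. Let $\zeta$ be independent of $F$, with a smooth density bounded by $1$ and supported in $[-1,1]$, and put $f(x):=\E f_z(x+w\zeta)$. Then $|f''|\le w^{-1}\int\ind_{[y-w,y+w]}\,|\mathrm df_z'|(y)$, so $K_f\le6Q_w/w$. Moreover,
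\[
P(F+w\zeta\le z)-P(Z\le z)=\E[f'(F)-Ff(F)]-w\E[\zeta f_z(F+w\zeta)].
\]
The last term is at most $w$ in absolute value. Removing $w\zeta$ from the left-hand side costs at most $w$ in the Kolmogorov distance.
\end{proof}

To estimate $Q_w$ we use a \emph{ramp at $y$}. This is a function $f\in C_b^\infty$ with
\[
|f|\le2w,\qquad\ind_{[y,y+w]}\le f'\le1,\qquad|f''|\le2w^{-1}\ind_{[y-w,y+2w]}.
\]
For the functionals $F$ considered below, $F^\pi-F$ is constant. Hence $Q_w$ is the supremum of $\theta^{-m}\tilde P(y\le F\le y+w)$ over $y$, $m$ and all $m$-perturbations. By Lemma \ref{le:norm}(ii), a ramp satisfies
\begin{equation}\label{ramp}
\tilde K_f\le6\theta^mQ_w/w.
\end{equation}

\section{Gaussian approximation of the first chaos of point processes with Lipschitz intensity}\label{s:chaos}

\begin{theorem}\label{th:chaos}
Let $\lambda$ be of class $(\nu,k)$ for a constant $\nu$. Let $u\in L^3(I)$ satisfy $\sigma^2:=\int u(t)^2\E\lambda(t)\dd t>0$, and put $L:=\nu\|u\|_3^3/\sigma^3$. Then
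\begin{equation}\label{main}
d_W(\delta(u)/\sigma,Z)\le\frac{1+\rho+2\rho^2}{(1-\rho)^3}\,L,\qquad d_K(\delta(u)/\sigma,Z)\le CL,
\end{equation}
where $C$ depends only on $\rho$.
\end{theorem}

\begin{remark}\label{re:lattice}
The order $L$ is optimal. Suppose that $F$ takes values in a translate of $\mathbb Z$ and has standard deviation $\sigma\ge1$. By Chebyshev's inequality it has an atom of mass at least $3/(20\sigma)$, so $d_K(\hat F,Z)\ge3/(40\sigma)$. Testing with the distance to the lattice carrying $\hat F$ gives $d_W(\hat F,Z)\ge c/\sigma$. This applies when $N$ is a Poisson process of rate $\nu$ and $u$ is an indicator, and then $L=1/\sigma$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:chaos}]
By truncation and scaling, we may assume that $u$ is bounded and $\sigma=1$. We take $F=\delta$ in Lemma \ref{le:stein}.

\emph{Step 1: the Stein estimate.} For the moment let the class be $(b,k)$ with $b$ arbitrary. By \eqref{renew},
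\[
Y_tf(\delta)=P_t\big[f(\delta+u(t))-f(\delta)-u(t)f'(\delta)\big]+(\A\,Yf(\delta))_t.
\]
By Taylor's formula, the expression in brackets has $\|\cdot\|_*$-norm at most $K_fu(t)^2/2$. With $f'$ in place of $f$, its norm is at most $2K_f|u(t)|$. Since $\nabla_tf'(\delta)=Y_tf'(\delta)+u(t)P_tf''(\delta)$, Lemma \ref{le:ren}(i) gives
\begin{equation}\label{Yf}
\|Y_tf(\delta)\|_*\le\tfrac12K_f\,\Psi\star u^2(t),\qquad\|\nabla_tf'(\delta)\|_*\le3K_f\,\Psi\star|u|(t).
\end{equation}
Since also $\nabla_tf'(\delta)=P_tD_tf'(\delta)+(\A\,Yf'(\delta))_t$, Lemma \ref{le:ren}(ii) gives
\begin{equation}\label{Ysup}
|Y_tf(\delta)|\le\tfrac12\|f''\|_\infty(u^2+\psi\star u^2)(t),\qquad|\nabla_tf'(\delta)|\le\|f''\|_\infty(|u|+2\psi\star|u|)(t).
\end{equation}
Let $v$ be the product of $u$ and a deterministic indicator, and put $\Lambda_v:=\int v(t)^2\lambda(t)\dd t$. Then $|D_t\Lambda_v|\le k\star v^2(t)$. By \eqref{cov} and \eqref{lip},
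\begin{equation}\label{ibp}
\E[\delta(v)f(\delta)]=\E[\Lambda_vf'(\delta)]+\int v(t)\E[\lambda(t)Y_tf(\delta)]\dd t,\qquad|\nabla_t\Lambda_v|\le\psi\star v^2(t).
\end{equation}

Now take $b=\nu$ and $v=u$, so that $\E\Lambda_u=1$. Applying \eqref{cov} to $\Cov(\Lambda_u,f'(\delta))$, we obtain
\[
\Delta(f)\le\int|u(t)|\,\E[\lambda(t)|Y_tf(\delta)|]\dd t+\int\psi\star u^2(t)\,\E[\lambda(t)|\nabla_tf'(\delta)|]\dd t.
\]
By \eqref{Ysup} and H\"older's inequality with exponents $3$ and $3/2$,
\[
\Delta(f)\le\|f''\|_\infty\frac{L}{1-\rho}\Big(\frac1{2(1-\rho)}+\frac\rho{1-\rho}\cdot\frac{1+\rho}{1-\rho}\Big).
\]
This proves the bound on $d_W$. Using \eqref{Yf} and Lemma \ref{le:norm}(iii) instead, we get
\begin{equation}\label{DK}
\Delta(f)\le CLK_f.
\end{equation}

\emph{Step 2: the concentration estimate.} Put $U:=(\Psi\star u^2)^{1/2}$. Then $U\ge|u|$ and $\nu\|U\|_3^3\le CL$. Let $\eta:=C_0L$ and $v:=u\ind_{\{U\le\eta\}}$. We have
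\[
0\le1-\E\Lambda_v\le C\nu\|U\|_3^3/\eta\le1/4
\]
for a suitable $C_0=C_0(\rho)$. We may assume $\eta\le1$, since otherwise $d_K\le1\le C_0L$.

Fix an $m$-perturbation. If $\theta^m\eta^2>c_0$, with $c_0=c_0(\rho)$ chosen below, then $\theta^{-m}\le CL$. Suppose that $\theta^m\eta^2\le c_0$, so that also $m\eta^2\le C$. Let $\tilde\Lambda_v=\int v^2\lambda^\pi\dd t$ and $s^2:=\tilde\E\tilde\Lambda_v$. Since $|v|\le\eta$, we have $|\tilde\Lambda_v-\Lambda_v^\pi|\le m\eta^2$ and $|D_t\Lambda_v|\le\eta^2$. Lemma \ref{le:comp} gives $|s^2-\E\Lambda_v|\le C\theta^m\eta^2$. We choose $c_0$ so that $1/2\le s^2\le2$.

We have $\Psi*b^\pi\le C\nu+\beta$ for some $\beta\ge0$ with $\|\beta\|_1\le Cm$. Apply Lemma \ref{le:norm}(iii), \eqref{cov}, \eqref{Yf} and \eqref{ibp} to the intensity $\lambda^\pi$. Since $|v|U^2\le\eta^3$, we obtain
\begin{gather*}
\widetilde{\Var}\,\tilde\Lambda_v\le\int(C\nu+\beta)(\psi\star v^2)^2\dd t\le C(\eta L+m\eta^4)\le CL^2,\\
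\int|v|\,\tilde\E[\lambda^\pi(t)|\tilde Y_tf(\delta)|]\dd t\le\tilde K_f\int(C\nu+\beta)|v|U^2\dd t\le C\tilde K_f(L+m\eta^3)\le CL\tilde K_f.
\end{gather*}
Let $f$ be a ramp at $y$. The identity in \eqref{ibp} for $\lambda^\pi$, together with \eqref{ramp}, now gives
\[
s^2\tilde P(y\le\delta\le y+w)\le2ws+CL+CL\theta^mQ_w/w.
\]
Multiply by $\theta^{-m}$ and take the supremum, including the perturbations with $\theta^m\eta^2>c_0$. We find
\[
Q_w\le C(w+L)+C_1LQ_w/w
\]
with $C_1=C_1(\rho)$. For $w:=2C_1L$ this yields $Q_w\le CL$, that is, $Q_w/w\le C$. Lemma \ref{le:stein} and \eqref{DK} complete the proof.
\end{proof}

\section{Gaussian approximation of linear statistics}\label{s:count}

We now consider $X:=\int u(t)N(\mathrm dt)$, centered by its mean. For $T\ge1$, put
\begin{equation}\label{R}
R(T):=\frac1{\sqrt T}\Big(1+\int_0^\infty k(t)\sqrt{t\wedge T}\dd t\Big).
\end{equation}

\begin{theorem}\label{th:count}
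Let $\lambda$ be of class $(\nu,k)$ for a constant $\nu$. Suppose that $T\ge1$, $|u|\le1$, $\|u\|_1\le T$ and $\Var X\ge\kappa T$ for some $\kappa>0$. Then
\[
d_K(\hat X,Z)+d_W(\hat X,Z)\le CR(T),
\]
where $C$ depends only on $\nu$, $\rho$ and $\kappa$.
\end{theorem}

Until the end of its proof, constants depend only on $\nu,\rho,\kappa$. We write $R=R(T)$ and take $F=X$ in the definitions of $\Delta$, $K_f$ and $Q_w$. The new difficulty is that $\nabla_tX$ is random.

\begin{lemma}\label{le:count}
Let $|u|\le1$ and $\|u\|_1\le T$. Let $\lambda$ be of class $(\nu+\beta,k)$, where $\beta\ge0$ and $\|\beta\|_1\le m\le T$. Then $\Var X\le CT$ and, for $f\in C_b^\infty$,
\[
\Delta(f)\le CT\big(K_f+(1+m)R\|f'\|_\infty\big).
\]
\end{lemma}

\begin{proof}
Put $g_t:=\nabla_tX$ and $U:=|u|+\psi\star|u|$. By \eqref{lip}, $|g_t|\le U(t)$. Also $\|U\|_\infty\le C$ and $\|U\|_1\le CT$. By Lemma \ref{le:norm}(iii),
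\begin{equation}\label{weight}
\|H_t\|_*\le a(t)\ \text{ for all }t\quad\Longrightarrow\quad\int\E[\lambda(t)|H_t|]\dd t\le C(\|a\|_1+m\|a\|_\infty).
\end{equation}
Let $V:=\int g_t^2\lambda(t)\dd t$. Then $\Var X=\E V\le CT$. Define
\[
J_t:=P_tf'(X),\qquad e_t:=\nabla_tf(X)-g_tJ_t.
\]
By \eqref{cov}, $\E[(X-\E X)f(X)]=\E[Vf'(X)]+\int\E[\lambda(t)g_te_t]\dd t$. Therefore
\begin{equation}\label{split}
\Delta(f)\le C\int\E[\lambda(t)|e_t|]\dd t+\|f'\|_\infty\sqrt{\Var V}.
\end{equation}
Write \eqref{renew} for $f(X)$, and subtract $J_t$ times \eqref{renew} for $X$. This gives $e=e^0+\A e$, where
\begin{equation}\label{e0}
e^0_t=P_t\big[f(X+u(t))-f(X)-u(t)f'(X)\big]+\int_t^{t_1}P_t\big[D_t\lambda(r)\,(S_tg_r)\,(S_tJ_r-J_t)\big]\dd r.
\end{equation}

\emph{Step 1: the first term in \eqref{split}.} We have $\|D_sf'(X)\|_*\le K_f$, so $\|D_sJ_r\|_*\le CK_f$ by \eqref{DP}. Lemma \ref{le:comp}, applied to $J_r-J_t$, gives $\|S_tJ_r-J_t\|_*\le\E|J_r-J_t|+CK_f$. Hence $\|e_t^0\|_*\le a(t)$, where
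\[
a(t):=K_f|u(t)|+\int_0^{t_1-t}k(\ell)U(t+\ell)\big(\E|J_{t+\ell}-J_t|+CK_f\big)\dd\ell,\qquad t\in I.
\]
Clearly $\|a\|_\infty\le C(K_f+\|f'\|_\infty)$. Since $J$ is a martingale bounded by $\|f'\|_\infty$,
\[
\int_{t_0}^{t_1-\ell}\E(J_{t+\ell}-J_t)^2\dd t=\int_{t_0}^{t_1-\ell}(\E J_{t+\ell}^2-\E J_t^2)\dd t\le\ell\|f'\|_\infty^2.
\]
Use this with the Cauchy--Schwarz inequality when $\ell\le T$, and use $|J|\le\|f'\|_\infty$ when $\ell>T$. We get
\[
\int_{t_0}^{t_1-\ell}U(t+\ell)\,\E|J_{t+\ell}-J_t|\dd t\le C\|f'\|_\infty\sqrt{T(\ell\wedge T)}.
\]
Thus $\|a\|_1\le CT(K_f+R\|f'\|_\infty)$. By Lemma \ref{le:ren}(i), $\|e_t\|_*\le\Psi\star a(t)$. Since $m\le T$ and $TR\ge1$, \eqref{weight} bounds the first term in \eqref{split} as required.

\emph{Step 2: the variance of $V$.} Take $f(x)=x^2/2$ in the definitions of $J$ and $e$. Since $f(X)$ is still of type (A), \eqref{e0} remains valid. Now $J_t=P_tX$, so $|D_sJ_r|\le C$ by \eqref{DP}. By \eqref{weight},
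\[
\E(J_{t+\ell}-J_t)^2=\int_t^{t+\ell}\E[\lambda(r)g_r^2]\dd r\le C(\ell\wedge T+m).
\]
The last part of Lemma \ref{le:comp} then shows that $\|e^0_t\|_{**}\le a_2(t)$, where
\[
a_2(t):=|u(t)|+C\sqrt{1+m}\int_0^\infty k(\ell)U(t+\ell)\big(1+\sqrt{\ell\wedge T}\big)\dd\ell.
\]
With $M:=\sqrt{(1+m)T}\,R\ge1$, we have $\|a_2\|_\infty\le CM$ and $\|a_2\|_1\le CTM$. By Lemma \ref{le:ren}(i), $\|e_t^2\|_*\le(\Psi\star a_2(t))^2$.

The conditional variance of $X$ given $\F_t$ is $\E[\int_t^{t_1}g_r^2\lambda(r)\dd r\mid\F_t]$. Hence
\[
\E[V\mid\F_t]=\int_{t_0}^tg_r^2\lambda(r)\dd r+P_t(X^2)-(P_tX)^2.
\]
At a point $t$ of $N$, this martingale jumps by $\nabla_t(X^2)-2g_tJ_t-g_t^2=2e_t-g_t^2$, evaluated just before $t$. By Lemma \ref{le:duh} it is a compensated sum of its jumps. So, by \eqref{weight},
\[
\Var V=\int\E[\lambda(t)(2e_t-g_t^2)^2]\dd t\le C(T+m)M^2\le C(1+m)T^2R^2.
\]
Inserting this in \eqref{split} proves the lemma.
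\end{proof}

\begin{proof}[Proof of Theorem \ref{th:count}]
Let $\sigma^2=\Var X$, so that $\kappa T\le\sigma^2\le CT$. Since $K_f\le\|f''\|_\infty$, the bound on $d_W$ follows from Lemmas \ref{le:stein} and \ref{le:count} with $m=0$.

Fix an $m$-perturbation. If $\theta^m>c_0\sqrt T$, with $c_0$ chosen below, then $\theta^{-m}\le CR$. Suppose that $\theta^m\le c_0\sqrt T$, and put $H:=X-\E X$. Lemma \ref{le:comp} gives $\|H\|_*\le C\sqrt T$, and therefore $\|D_s(H^2)\|_*\le C\sqrt T$. The same lemma then gives
\[
|\tilde\E H^\pi|\le C\theta^m,\qquad|\tilde\E(H^\pi)^2-\sigma^2|\le C\theta^m\sqrt T.
\]
So, for $c_0$ small, the variance $\tilde\sigma^2$ of $X$ under $\tilde\E$ is at least $\kappa T/2$, and also $m\le T$. Apply Lemma \ref{le:count} to $\lambda^\pi$ and a ramp at $y$. By \eqref{ramp},
\[
\tilde\sigma^2\tilde P(y\le X\le y+w)\le2w\tilde\sigma+CT\big(\theta^mQ_w/w+(1+m)R\big).
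\]
Combining the two cases, we obtain $Q_w\le C(1+w)R+C_1Q_w/w$. The choice $w:=2C_1$ yields $Q_w\le CR$. The bound on $d_K$ now follows from Lemmas \ref{le:stein} and \ref{le:count} with $m=0$.
\end{proof}

The next lemma supplies the variance condition, even when the intensity can vanish.

\begin{lemma}\label{le:var}
Let $\lambda$ be of class $(\nu,k)$ on $I\supset(0,T]$, and let $X=N((0,T])$. Suppose that $\E\lambda(t)\ge\lambda_0>0$ on $(T/2,T]$. Then $\Var X\ge\kappa T$ whenever $T\ge T_0$, where $\kappa>0$ and $T_0$ depend only on $\nu$, $k$ and $\lambda_0$.
\end{lemma}

\begin{proof}
Let $B=(a,a+\ell]\subset(T/2,T]$ and $\zeta:=P_{a+\ell}X(N)-P_{a+\ell}X(N|_{(t_0,a]})$. By \eqref{lip}, $|\nabla_rX|\le1/(1-\rho)$. So \eqref{comm} gives
\[
|D_sP_{a+\ell}X-1|\le\Theta(a+\ell-s)\quad\text{for }s\in B,\qquad\Theta(y):=\frac1{1-\rho}\int_y^\infty k(t)\dd t.
\]
Adding the points of $N$ in $B$ one at a time, we get $|\zeta|\le N(B)/(1-\rho)$ and
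\[
\E\zeta\ge\lambda_0\ell-\frac\nu{1-\rho}\int_0^\ell\Theta(y)\dd y.
\]
Since $\Theta(y)\to0$, we can fix $\ell\ge1$ so that $\E\zeta\ge1$. By the variance bound in Lemma \ref{le:count}, $\E\zeta^2\le C$, where $C$ now depends on $\nu,k,\lambda_0$.

Let $\bar\zeta:=\E[\zeta\mid\F_a]$ and
\[
p:=P(N(B)=0\mid\F_a)=\exp\Big(-\int_B\lambda(t,N|_{(t_0,a]})\dd t\Big).
\]
By \eqref{dom}, $\E\log(1/p)\le C$. The Markov and Cauchy--Schwarz inequalities give a constant $p_0>0$ with $\E[|\bar\zeta|\ind_{p<p_0}]\le1/2$. Since $\zeta=0$ when $N(B)=0$,
\[
\E(P_{a+\ell}X-P_aX)^2=\E(\zeta-\bar\zeta)^2\ge\E[p\bar\zeta^2]\ge p_0\big(\E[\bar\zeta\ind_{p\ge p_0}]\big)^2\ge p_0/4.
\]
Summing over $\lfloor T/(2\ell)\rfloor$ disjoint intervals $B$ proves the claim.
\end{proof}

\section{Application to nonlinear Hawkes processes}\label{s:hawkes}

Throughout this section we assume that
\begin{equation}\label{H}
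\phi:\R\to[0,\infty)\text{ is $\alpha$-Lipschitz},\quad\phi(0)>0,\quad h\in L^1((0,\infty);\R),\quad\rho:=\alpha\|h\|_1<1.
\end{equation}
By \cite{BM}, there is a unique stationary law with dynamics \eqref{hawkes} and finite mean intensity $\bar\lambda$, and it can be constructed by Poisson embedding. Since $\phi(0)>0$, the process is not empty and $\bar\lambda>0$. The \emph{process with empty history} follows \eqref{hawkes} on $(0,\infty)$ and has zero intensity on $(-\infty,0]$.

\subsection{Berry--Esseen bound for the first chaos}

\begin{theorem}\label{th:Hchaos}
Assume \eqref{H}, and let $N$ be stationary or have empty history. Let $u\in L^2(\R)\cap L^3(\R)$ satisfy $\sigma^2:=\int u(t)^2\E\lambda(t)\dd t>0$. Then both bounds in \eqref{main} hold with $L=\phi(0)\|u\|_3^3/\sigma^3$.
\end{theorem}

\begin{remark}
In the setting of \cite{T}, where $N$ is stationary, $h\ge0$ and $\phi$ is nondecreasing, we have $\sigma^2=\bar\lambda\|u\|_2^2$ and $\bar\lambda\ge\phi(0)$. If $u$ is the indicator of any Borel set of measure $\ell\in(0,\infty)$, both distances are therefore at most $C(\rho)/\sqrt{\phi(0)\ell}$. Corollary 4.5 and Example 4.6 of \cite{T} require $\rho\to0$ along a family of processes. For the standardized first chaos it is enough that $\rho$ stay bounded away from $1$.
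\end{remark}

\subsection{A quantitative central limit theorem for the number of points}

Write $X_T:=N((0,T])$, and define $R(T)$ by \eqref{R} with $k=\alpha|h|$.

\begin{theorem}\label{th:Hcount}
Assume \eqref{H}, and let $N$ be stationary or have empty history. Let $d$ be $d_K$ or $d_W$. There are constants $c,C>0$, depending on $\phi$ and $h$, such that for all large $T$
\[
cT\le\Var X_T\le CT,\qquad cT^{-1/2}\le d(\hat X_T,Z)\le CR(T).
\]
In particular:
\begin{itemize}
\item[(i)] if $\int_0^\infty t^{1/2}|h(t)|\dd t<\infty$, then $d(\hat X_T,Z)$ is of exact order $T^{-1/2}$;
\item[(ii)] if $\int_0^\infty t^{\gamma}|h(t)|\dd t<\infty$ for some $\gamma\in[0,1/2)$, then $d(\hat X_T,Z)=o(T^{-\gamma})$.
\end{itemize}
\end{theorem}

\subsection{Proofs of Theorems \ref{th:Hchaos} and \ref{th:Hcount}}\label{ss:limit}

Let $N^\tau$ be the process started with empty history at time $-\tau$, and let $\lambda^\tau$ be its intensity. On each interval $(-\tau,t_1]$ this intensity is of class $(\phi(0),k)$ with $k=\alpha|h|$. Construct $N^\tau$ and the stationary process $N$ from the same Poisson process. By stationarity, $\E|\lambda^\tau(t)-\lambda(t)|=q(t+\tau)$ for a bounded function $q$, and the Lipschitz property gives
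\[
q(t)\le\bar\lambda\int_t^\infty k(s)\dd s+\int_0^tk(s)q(t-s)\dd s.
\]
Hence $\limsup_{t\to\infty}q(t)\le\rho\limsup_{t\to\infty}q(t)$, so $q(t)\to0$. As $\tau\to\infty$, the expected number of points at which $N^\tau$ and $N$ differ in a fixed bounded interval therefore tends to zero. All these processes are dominated by the stationary linear Hawkes process with parameters $(\phi(0),k)$, whose counts on bounded intervals are square integrable \cite{HO}. So the counts also converge in $L^2$.

\begin{proof}[Proof of Theorem \ref{th:Hchaos}]
First let $u$ be bounded with compact support. The case of empty history is Theorem \ref{th:chaos}. For large $\tau$, the squared $L^2$ distance between the first chaoses of $N^\tau$ and $N$ is $\int u(t)^2q(t+\tau)\dd t$, which tends to zero. So \eqref{main} passes to the stationary process. A general $u$ is reached by truncation, since the truncations converge in $L^2(\R)$ and in $L^3(\R)$.
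\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Hcount}]
For large $T$ we have $\E\lambda^\tau(t)\ge\bar\lambda/2$ on $(T/2,T]$, uniformly in $\tau\ge0$. Lemmas \ref{le:count} and \ref{le:var} and Theorem \ref{th:count} give the variance bounds and the upper bound on $d$ for $N^\tau$, with constants independent of $\tau$. Take $\tau=0$, or let $\tau\to\infty$. The lower bound on $d$ follows from Remark \ref{re:lattice}, and (i) is immediate. For (ii), the function $T^{\gamma-1/2}\sqrt{t\wedge T}$ is at most $t^\gamma$ and tends to zero for each $t$. So $T^\gamma R(T)\to0$ by dominated convergence.
\end{proof}

\section{Sharpness of the moment condition}\label{s:sharp}

Theorem \ref{th:Hchaos} might suggest that $X_T$ also satisfies a bound of order $T^{-1/2}$ under \eqref{H} alone. This is false, and part (ii) of Theorem \ref{th:Hcount} cannot be improved for any $\gamma$.

\begin{theorem}\label{th:sharp}
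Let $\gamma\in[0,1/2)$, and let $\eta$ be a positive function with $\eta(T)\to0$ as $T\to\infty$. There are $\phi$ and $h$ satisfying \eqref{H}, with $1\le\phi\le2$, $h$ nonnegative and bounded, and $\int_0^\infty t^\gamma h(t)\dd t<\infty$, for which the stationary process has the following property. For some $c>0$, some sequence $T_j\to\infty$ and all large $j$,
\[
\min\{d_K(\hat X_{T_j},Z),\,d_W(\hat X_{T_j},Z)\}\ge c\max\{R(T_j),\ j\,\eta(T_j)T_j^{-\gamma}\}.
\]
\end{theorem}

\begin{proof}
Fix a smooth even function $\chi:\R\to[0,1]$, supported in $(-1,1)$, with $\chi(0)=1$. Put $\alpha:=2\|\chi'\|_\infty\ge2$ and $f(x):=\int_0^x\chi(y)\dd y$. Let $\kappa\in(0,1/2)$ be a small constant, to be fixed in Step 4. The constants implied by $O(\cdot)$ depend only on $\chi$, and $o(\cdot)$ refers to $j\to\infty$.

\emph{Step 1: construction.} Start from $\phi_0=1$, $h_0=0$ and $a_0=1$. Suppose that the pair $(\phi_{j-1},h_{j-1})$ satisfies \eqref{H}, that $1\le\phi_{j-1}\le2$, and that $h_{j-1}$ has compact support. Let $\bar\lambda_{j-1}\in[1,2]$ be the mean intensity of the corresponding stationary process. By Theorem \ref{th:Hcount}(i), that process satisfies $d_K(\hat X_T,Z)\le C_{j-1}T^{-1/2}$ for $T\ge1$, with some constant $C_{j-1}$. Set
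\[
q_j:=2^{-j-1},\quad c_j:=\frac{\kappa q_ja_{j-1}}{4\alpha},\quad m_j:=c_jT_j^{-\gamma},\quad p_j:=\frac{m_j}{\sqrt{T_j}},\quad a_j:=\frac{m_j}{T_j}.
\]
Since $\gamma<1/2$, we can choose $T_j\ge j$ so that
\begin{equation}\label{choice}
\frac{a_{j-1}}{a_j}\in\mathbb N,\qquad\eta(T_j)\le\frac{c_j}j,\qquad m_j\sqrt{T_j}\ge j(1+C_{j-1})+\sum_{i<j}\sqrt{T_i}.
\end{equation}
Let $\Gamma_j$ be the continuous function which equals $na_{j-1}$ on $[na_{j-1},(n+q_j)a_{j-1}]$ for every $n\in\mathbb Z$, and is affine between these intervals. Define
\[
h_j:=h_{j-1}+a_j\ind_{(0,T_j]},\qquad\phi_j(x):=\phi_{j-1}(\Gamma_j(x))+p_j\sum_{n\in\mathbb Z}\chi\Big(\frac{x-na_{j-1}-\bar\lambda_{j-1}m_j}{p_j}\Big).
\]
As $p_j\le m_j$ and $4m_j\le q_ja_{j-1}$, the bumps are supported in the interiors of the intervals on which $\Gamma_j$ is constant. Hence $\phi_j=\phi_{j-1}$ on $a_{j-1}\mathbb Z$, and
\[
\operatorname{Lip}\phi_j\le\max\{\operatorname{Lip}\phi_{j-1}/(1-q_j),\ \|\chi'\|_\infty\}.
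\]
Since $\prod_j(1-q_j)\ge1/2$, all the $\phi_j$ are $\alpha$-Lipschitz. Also $1\le\phi_j\le1+\kappa$ and $\alpha\|h_j\|_1=\alpha\sum_{i\le j}m_i\le\kappa$, so the induction continues.

We have $\|\phi_j-\phi_{j-1}\|_\infty\le\alpha q_j+p_j$. Thus $\phi_j$ converges uniformly to an $\alpha$-Lipschitz function $\phi$, and $\phi=\phi_j$ on $a_j\mathbb Z$. Let $h:=\lim h_j$. Then $h$ is bounded, $\rho\le\kappa$, and $\int t^\gamma h(t)\dd t\le\sum_jc_j<\infty$. Moreover $\sum_{i>j}m_i\le a_j$. With \eqref{choice}, this gives $R(T_j)=O(m_j)$ and $m_j\ge j\eta(T_j)T_j^{-\gamma}$. It remains to bound both distances from below by a multiple of $m_j$.

\emph{Step 2: comparison of the intensities.} Write $T,m,p$ for $T_j,m_j,p_j$. Note that $m\to0$ and $m\sqrt T\to\infty$. The superscript $\circ$ marks objects associated with $(\phi_{j-1},h_{j-1})$, and unmarked objects are associated with $(\phi,h)$. Put
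\[
\Xi_t:=\frac{N([t-T,t))-\bar\lambda_{j-1}T}{\sqrt T},\qquad W:=\frac{X_T-\bar\lambda T}{\sqrt T}.
\]
The argument of $\phi$ in \eqref{hawkes} is $\sum_ix_i$, where $x_i:=a_iN([t-T_i,t))$. Since $\sum_{i\le j}x_i\in a_j\mathbb Z$, we have $|\lambda(t)-\phi_j(\sum_{i\le j}x_i)|\le\alpha\sum_{i>j}x_i$. The right-hand side has mean at most $2\alpha a_j\le2\alpha/T$.

If $N([t-T,t))\le4T$, then $x_j\le q_ja_{j-1}$. As $\sum_{i<j}x_i\in a_{j-1}\mathbb Z$, in that case
\[
\phi_j\Big(\sum_{i\le j}x_i\Big)=\lambda^\circ(t,N)+p\chi(\Xi_t).
\]
The process $N$ is dominated by a Poisson process of rate $2$, so the opposite event has probability at most $1/(2T)$. Therefore
\begin{equation}\label{diff}
\E|\lambda(t)-\lambda^\circ(t,N)-p\chi(\Xi_t)|=O(1/T)=o(p),\qquad\E|\lambda(t)-\lambda^\circ(t,N)|=O(p).
\end{equation}
These bounds hold for the process started with empty history at $-\tau$, uniformly in $\tau$ and $t>-\tau$.

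\emph{Step 3: a first-order expansion.} Let $F$ be $f$, $\chi$ or the identity, and let $G=F(W)$. Start both processes at $-\tau$. Lemma \ref{le:duh}, with reference intensity $\lambda^\circ$, gives
\[
\E G-\E^\circ G=\int_{-\tau}^T\E\big[(\lambda(r)-\lambda^\circ(r,N))\nabla^\circ_rG\big]\dd r.
\]
We have $D_rG=\ind_{(0,T]}(r)(T^{-1/2}F'(W)+O(1/T))$. By \eqref{lip}, $|\nabla_r^\circ G-P^\circ_rD_rG|$ is bounded by a deterministic function with integral $O(\kappa\sqrt T)$. Using \eqref{diff} and $p\sqrt T=m$, we get
\[
\E G-\E^\circ G=\frac mT\int_0^T\E[\chi(\Xi_r)P_r^\circ F'(W)]\dd r+O(\kappa m)+o(m).
\]
Lemma \ref{le:duh}, applied to $F'(W)$ from time $r\ge0$, together with \eqref{lip} and \eqref{diff}, shows that $\E|P_rF'(W)-P_r^\circ F'(W)|=O(m)$. Since $\Xi_r$ is $\F_r$-measurable,
\begin{equation}\label{exp}
\E F(W)-\E^\circ F(W)=\frac mT\int_0^T\E[\chi(\Xi_r)F'(W)]\dd r+O(\kappa m)+o(m).
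\end{equation}
The errors are uniform in $\tau$. By Section \ref{ss:limit}, \eqref{exp} also holds for the two stationary processes, which we consider from now on.

Now $\E W=0$. Put $\mu:=-\E^\circ W=(\bar\lambda-\bar\lambda_{j-1})\sqrt T$. Taking for $F$ the identity and then $\chi$ in \eqref{exp}, we obtain
\[
\mu=\frac mT\int_0^T\E\chi(\Xi_r)\dd r+O(\kappa m)+o(m)=O(m),\qquad\E^\circ\chi(W)=\E\chi(W)+O(m).
\]
Under $\E^\circ$, the variable $W+\mu$ is a positive multiple of the standardized count. Since $f$ is odd and has total variation at most $2$, \eqref{choice} gives $|\E^\circ f(W+\mu)|\le2C_{j-1}T^{-1/2}=o(m)$. By Taylor's formula, $\E^\circ f(W)=-\mu\E\chi(W)+o(m)$. Taking $F=f$ in \eqref{exp}, we conclude that
\begin{equation}\label{skew}
\E f(W)=\frac mT\int_0^T\Cov(\chi(\Xi_r),\chi(W))\dd r+O(\kappa m)+o(m).
\end{equation}

\emph{Step 4: the covariance is positive.} Let $\Pi\le N$ be the Poisson process of rate $1$ formed by the points of the embedding below level $1$. For an interval $B$ of length $T$,
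\[
(N(B)-\bar\lambda T)-(\Pi(B)-T)=\Big((N-\Pi)(B)-\int_B(\lambda(t)-1)\dd t\Big)+\int_B(\lambda(t)-\bar\lambda)\dd t.
\]
The first term on the right is a martingale increment with variance at most $\kappa T$. The second is centered, with variance at most $2\|\psi\star\ind_B\|_2^2\le8\kappa^2T$, by \eqref{cov}, \eqref{lip} and the limit $\tau\to\infty$. Hence $\Xi_r$ and $W$ are within $O(\sqrt\kappa)+o(1)$, in $L^2$, of the standardized counts of $\Pi$ on $[r-T,r)$ and on $(0,T]$.

For $r=sT$ with $0<s<1$, these two standardized counts converge in law to a pair $(Z_s,Z)$ of standard normal variables with correlation $s$. If $\chi_n$ are the coefficients of $\chi$ in the orthonormal Hermite basis, then $\Cov(\chi(Z_s),\chi(Z))=\sum_{n\ge1}\chi_n^2s^n$. By dominated convergence, \eqref{skew} becomes
\[
\E f(W)=m\big(c_\chi+O(\sqrt\kappa)+o(1)\big),\qquad c_\chi:=\sum_{n\ge1}\frac{\chi_n^2}{n+1}>0.
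\]
Fix $\kappa$ so small that $\E f(W)\ge c_\chi m/2$ for all large $j$. Finally, $W=\varsigma\hat X_T$ with $\varsigma=(\Var X_T/T)^{1/2}=O(1)$, and $\E f(\varsigma Z)=0$. Therefore
\[
c_\chi m/2\le\E f(W)\le\min\{2d_K(\hat X_T,Z),\ \varsigma\,d_W(\hat X_T,Z)\},
\]
which proves the theorem.
\end{proof}

\begin{remark}
The function $\phi$ constructed above is Lipschitz but oscillates at arbitrarily small scales. Theorem \ref{th:sharp} shows that the moment condition is sharp in the class \eqref{H}. It does not assert that the condition is necessary for a particular $\phi$, such as a linear or a smooth one.
\end{remark}

\end{document}
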